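\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\Ric}{Ric}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The critical biharmonic equation]{Gradient estimate and rigidity for the critical biharmonic equation under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
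We prove that a complete manifold of dimension $n\ge5$ with nonnegative Ricci curvature carries a positive solution of $\Delta^2u=u^{\frac{n+4}{n-4}}$ only if it is isometric to $\R^n$, and that the solution is then a standard bubble. No growth, integrability or superharmonicity is assumed. In this generality the result was known for $n=5$. The proof is by the maximum principle, and it extends to nonnegative Bakry--\'Emery Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
The classification of entire solutions of conformally invariant equations underlies much of the blow-up analysis in conformal geometry. The basic equation of fourth order is
\begin{equation}\label{eq}
\Delta^2u=\kappa_n\,u^{\frac{n+4}{n-4}},\qquad \kappa_n=\frac{n(n-4)(n^2-4)}{16},\qquad n\ge5,
\end{equation}
where $\kappa_n$ is only a normalization. On $\R^n$ it says that the metric $u^{4/(n-4)}dx^2$ has the $Q$-curvature of the unit sphere. Its solutions were found in \cite{Lin} by the method of moving planes.

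\begin{thm*}[Lin]
Every positive $C^4$ solution of \eqref{eq} on $\R^n$ has the form
\begin{equation}\label{bubble}
u(x)=\Big(\frac{2\lambda}{1+\lambda^2|x-x_0|^2}\Big)^{\frac{n-4}{2}},\qquad \lambda>0,\quad x_0\in\R^n.
\end{equation}
\end{thm*}

A general manifold has no reflections, so other methods are needed there. Gidas and Spruck \cite{GS} showed that $\Delta u+u^p=0$ has no positive solution on a complete manifold with $\Ric\ge0$ when $1<p<\frac{n+2}{n-2}$. At $p=\frac{n+2}{n-2}$, a positive solution forces the manifold to be Euclidean. This was first proved in low dimensions or under conditions at infinity \cite{CM,FMM,CFP}, and very recently in full by He, Sun and Wang \cite{HSW}.

For the fourth order equation $\Delta^2u=u^p$, Ma, Wu and Wu \cite{MWW} obtained the Liouville theorem under $\Ric\ge0$ in the range $1<p<\frac{n+4}{n-4}$. The best result at the critical exponent that we know is the following one from \cite{LWZ}.

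\begin{thm*}[Li--Wu--Zhou]
Let $(\M^5,g)$ be complete, connected and noncompact, with $\Ric\ge0$. If \eqref{eq} has a positive solution on $\M^5$, then $\M^5$ is isometric to $\R^5$ and the solution has the form \eqref{bubble}.
\end{thm*}

For $n\ge6$, the same paper reaches this conclusion under an additional integrability condition. This leaves the following question.

\begin{problem}\label{prob}
Does this rigidity hold for all positive solutions of \eqref{eq} in every dimension $n\ge5$?
\end{problem}

Our main result answers it affirmatively.

\begin{theorem}\label{main}
Let $(\M^n,g)$ be a complete connected Riemannian manifold with $n\ge5$ and $\Ric\ge0$. If $u\in C^4(\M^n)$ is a positive solution of \eqref{eq}, then $(\M^n,g)$ is isometric to $\R^n$ and $u$ has the form \eqref{bubble}.
\end{theorem}

On $\R^n$ this gives a proof of Lin's theorem that uses neither moving planes nor the Kelvin transform. On all other manifolds it adds the endpoint to the range of \cite{MWW}.

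\begin{corollary}\label{cor}
Let $(\M^n,g)$ be as in Theorem \ref{main} and not isometric to $\R^n$. Then $\Delta^2u=u^p$ has no positive solution on $\M^n$ for $1<p\le\frac{n+4}{n-4}$.
\end{corollary}

\begin{remark}
Several ingredients of the proof have a history. On $\R^n$, the inequality $\Delta u\le0$ goes back to Lin \cite{Lin} and Wei--Xu \cite{WX}. Pointwise lower bounds for $-\Delta u$ with a gradient term, such as Lemma \ref{sigma} below, were obtained there by Fazly--Wei--Xu \cite{FWX}. On manifolds, a second derivative estimate of this kind was proved in \cite{MWW} by Bernstein's technique and a continuity argument, and Lemma \ref{Jpos} follows that approach. Related maximum principles on closed manifolds are due to Gursky--Malchiodi \cite{GM}. We claim no novelty for such preliminary bounds, but we prove all that we use.

The plan of deducing a classification from a Schoen-type $\sup\times\inf$ inequality was carried out for second order equations by Zhang \cite{Zh} and He--Sun--Wang \cite{HSW}. The latter also correct their auxiliary function by functions of the solution, and then use Moser iteration and integral estimates.
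\end{remark}

\subsection{New contribution of the paper}
Our starting point is Lu's proof \cite{Lu} of the Cheng--Yau estimate \cite{CY} for $\Delta u+u^p=0$ in the whole subcritical range. He applies the maximum principle to
\[
(u+\e)^{-\beta}\Big(\beta^2\frac{|\nabla u|^2}{u^2}+d\,u^{p-1}\Big).
\]
The parameter $\e$ alters the weight where $u$ is small, and it is chosen according to the scale of the problem. In this way no Harnack inequality is needed in advance.

We use a fourth order counterpart of this function. With $\beta=\frac2{n-4}$ and $v=u^{-\beta}$, put
\[
\sigma=v\Delta v-\frac n2\big(1+|\nabla v|^2\big),\qquad
P=u^{-\beta}\Big(\beta^2\frac{|\nabla u|^2}{u^2}+(1+\sigma)u^{2\beta}\Big).
\]
It turns out that $\sigma\ge0$ and that $P$ is a subsolution of $L=\Delta-(n-2)\langle\nabla\log v,\nabla\,\cdot\,\rangle$. The goal is to show that $P$ is constant. Two difficulties arise.

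\smallskip
\noindent$\bullet$ $P$ is constant on the functions \eqref{bubble}. Hence its equation has no coercive term that could absorb the errors made by a cut-off function.

\noindent$\bullet$ The drift of $L$ is large near the peaks of $u$, and nothing is known about their number or position.
\smallskip

For the first, we modify $P$ where $u$ is small and work with
\[
P+\e\big(v^{n/2}-s^n\big),
\]
where $s$ is a regularized multiple of a distance function and $\e$ is tied to the value of $v$ at the base point. This shows that $v$ grows quadratically away from a point where $P$ is almost maximal, but only over a bounded range of scales (Lemma \ref{eps}). For the second, a comparison with sums of powers of distance functions shows that the peaks cannot meet all the spheres of a long concentric family (Lemma \ref{poles}). The first argument can then be restarted at each dyadic scale with no loss in the value of $P$. This iteration is the main new step. It yields the gradient estimate
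\begin{equation}\label{key}
\frac{1+|\nabla v|^2}{v}(x)\le P(x)\le\frac{C(n)}{R^2}\max_{\oB(x,R)}v,
\end{equation}
from which Theorem \ref{main} follows by one more application of the maximum principle.

\subsection{Notation and the organization of the paper}
Manifolds are smooth, connected and without boundary. We write $\oB(x,R)$ for a closed geodesic ball and $d_x$ for the distance from $x$. By elliptic regularity, all solutions considered are smooth. Until Section \ref{s5}, $(\M^n,g)$ is complete, $n\ge3$ and $\Ric\ge0$. Up to the last paragraph of Section \ref{s4}, curvature enters only through Bochner's inequality
\begin{equation}\label{boch}
\Gamma_2(f):=\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle\ge\tfrac1n(\Delta f)^2
\end{equation}
and the Laplacian comparison $\Delta d_x\le(n-1)/d_x$, which gives
\begin{equation}\label{lap}
\Delta d_x^2\le2n,\qquad \Delta d_x^{2-n}\ge0\quad\text{on }\M^n\setminus\{x\}.
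\end{equation}
We use \eqref{lap} only at extremum points. If such a point lies in the cut locus, $d_x$ is replaced by Calabi's smooth upper barriers \cite{Ca}, and we do not repeat this remark.

Section \ref{s2} derives the equations of the auxiliary functions. Section \ref{s3} contains the sign conditions and the two control lemmas. Theorem \ref{main} is proved in Section \ref{s4}. Section \ref{s5} treats Bakry--\'Emery curvature and dimensions three and four, and discusses the sharpness of the hypotheses.

\section{Elliptic equations of the auxiliary functions}\label{s2}

For a smooth positive function $v$, define
\begin{gather*}
T=|\nabla v|^2,\qquad J=v\Delta v-\frac n2T,\qquad \sigma=J-\frac n2,\qquad P=\frac{1+T+\sigma}{v},\\
U=v^{1-\frac n2},\qquad \E=\Gamma_2(v)-\frac1n(\Delta v)^2,\qquad L=\Delta-(n-2)\langle\nabla\log v,\nabla\,\cdot\,\rangle.
\end{gather*}
By \eqref{boch}, $\E\ge0$. For $\gamma\in\R$ and smooth $\varphi$, the chain rule gives
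\begin{gather}
Lv^\gamma=\gamma v^{\gamma-2}\Big(J+\big(\gamma+1-\tfrac n2\big)T\Big),\qquad
L\log v=v^{-2}\Big(J-\frac{n-2}2T\Big),\label{pow}\\
\Delta(U\varphi)=U\Big(L\varphi-\frac{n-2}{2}v^{-2}J\varphi\Big).\label{conj}
\end{gather}
In particular, $\Delta U=-\frac{n-2}2v^{-2}JU$.

If $n\ge5$ and $u=v^{-\frac{n-4}2}$, then $-\Delta u=\frac{n-4}2v^{-n/2}(J+T)$. Thus \eqref{eq} is equivalent to
\begin{equation}\label{veq}
-\Delta\big(v^{-\frac n2}(J+T)\big)=\frac{n(n^2-4)}8\,v^{-\frac n2-2}.
\end{equation}
We study \eqref{veq} for all $n\ge3$. Since \eqref{veq} exhibits a strictly superharmonic function, a manifold that carries a solution is noncompact. For $\mu>0$, the equation is preserved by the scaling
\begin{equation}\label{scale}
(g,v)\longmapsto(\mu^2g,\mu v),
\end{equation}
which leaves $T$, $J$ and $\sigma$ unchanged and replaces $P$ by $P/\mu$.

\begin{lemma}\label{ident}
If $v>0$ solves \eqref{veq}, then
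\begin{align}
v^3LP&=\frac{n-2}2\,\sigma\,(vP+n),\label{Peq}\\
v^2L\sigma&=\frac{n^2-4}{2n}\,\sigma\Big(J+\frac n2\Big)-2v^2\E.\label{seq}
\end{align}
\end{lemma}

\begin{proof}
Let $H=(J+T)/v$. The left side of \eqref{veq} is $-\Delta(UH)$, so \eqref{conj} yields
\begin{equation}\label{H1}
v^3LH=\frac{n-2}2\Big(J(J+T)-\frac{n(n+2)}4\Big).
\end{equation}
We have $P=H-\frac{n-2}{2v}$, and $v^3Lv^{-1}=\frac n2T-J$ by \eqref{pow}. Therefore
\begin{align*}
v^3LP&=\frac{n-2}2\Big(J(J+T)-\frac{n(n+2)}4+J-\frac n2T\Big)\\
&=\frac{n-2}2\Big(J-\frac n2\Big)\Big(J+T+\frac n2+1\Big),
\end{align*}
which is \eqref{Peq}.

Next, $\frac12\Delta T=\E+\frac1n(\Delta v)^2+\langle\nabla v,\nabla\Delta v\rangle$ by the definition of $\E$. It follows that $\Delta J=vL(\Delta v)-n\E$, that is,
\[
L(\Delta v)=\frac{LJ+n\E}v+(n-2)\frac{\langle\nabla v,\nabla J\rangle}{v^2}.
\]
The product rule gives
\[
L\Big(\frac Jv\Big)=\frac{LJ}v-2\frac{\langle\nabla v,\nabla J\rangle}{v^2}+\frac{J}{v^3}\Big(\frac n2T-J\Big).
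\]
Since $H=\frac{n-2}n\frac Jv+\frac2n\Delta v$, the terms containing $\langle\nabla v,\nabla J\rangle$ cancel in $LH$, and
\[
v^3LH=v^2LJ+2v^2\E+\frac{n-2}nJ\Big(\frac n2T-J\Big).
\]
Comparing this with \eqref{H1}, we find $v^2LJ=\frac{n^2-4}{2n}\big(J^2-\frac{n^2}4\big)-2v^2\E$. This is \eqref{seq}.
\end{proof}

A second family of functions will be used to prove that $J\ge0$. For $u>0$ and $a\ge0$, set
\[
\ell=\log u,\qquad X=|\nabla\ell|^2,\qquad Z_a=\frac{\Delta u}u+aX.
\]

\begin{lemma}\label{Zlem}
If $u>0$ and $\Delta^2u\ge0$, then for $a>0$ the function $Z=Z_a$ satisfies
\begin{equation}\label{Zeq}
\begin{split}
\Delta Z+2(1-a)\langle\nabla\ell,\nabla Z\rangle\ge{}&\frac an(1+2a)\big(2-(n-4)a\big)X^2\\
&-\frac{4a}n(1+2a)XZ+2aXZ-Z^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The function $y=\Delta u/u=\Delta\ell+X$ satisfies
\[
\Delta y+2\langle\nabla\ell,\nabla y\rangle=\frac{\Delta^2u}u-y^2,\qquad
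\Delta X=2\Gamma_2(\ell)+2\langle\nabla\ell,\nabla y-\nabla X\rangle.
\]
Substituting $\nabla y=\nabla Z-a\nabla X$, we obtain
\[
\Delta Z+2(1-a)\langle\nabla\ell,\nabla Z\rangle\ge-y^2+2a\big(\Gamma_2(\ell)-a\langle\nabla\ell,\nabla X\rangle\big).
\]
Inequality \eqref{boch} for $f=e^{-a\ell}$ reads
\[
\Gamma_2(\ell)-a\langle\nabla\ell,\nabla X\rangle+a^2X^2\ge\frac1n(\Delta\ell-aX)^2.
\]
Now insert $y=Z-aX$ and $\Delta\ell-aX=Z-(1+2a)X$, expand, and discard the term $\frac{2a}nZ^2$.
\end{proof}

\section{Some preliminary lemmas}\label{s3}

We begin with a standard lemma of Keller--Osserman type; compare \cite{CY}.

\begin{lemma}\label{KO}
Let $h\in C^2(\M^n)$, $\theta>0$, $\gamma>1$ and $A\ge0$. If
\[
\Delta h\ge\theta h^\gamma-A\frac{|\nabla h|^2}h\qquad\text{on }\{h>0\},
\]
then $h\le0$ on $\M^n$.
\end{lemma}

\begin{proof}
Suppose that $h(o)>0$. Let $\Phi=1-d_o^2/R^2$ and $k=\frac2{\gamma-1}$. On $\oB(o,R)$, the function $\Phi^kh$ has a positive maximum at an interior point. At that point, \eqref{lap} gives
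\[
|\nabla\log h|\le\frac{2k}{R\Phi},\qquad \Delta\log h\le-k\Delta\log\Phi\le\frac{k(2n+4)}{R^2\Phi^2}.
\]
On the other hand, $\Delta\log h\ge\theta h^{\gamma-1}-(A+1)|\nabla\log h|^2$. Hence
$h(o)^{\gamma-1}\le\max(\Phi^kh)^{\gamma-1}\le CR^{-2}$ with $C$ independent of $R$. This fails for large $R$.
\end{proof}

\subsection{Sign conditions}

\begin{lemma}\label{super}
If $n\ge5$ and $u$ is a positive solution of \eqref{eq} on $\M^n$, then $\Delta u\le0$.
\end{lemma}

\begin{proof}
Let $k=n/4>1$. There is $K=K(n)>0$ such that
\[
\lambda^2t-\kappa_nt^{\frac{n+4}{n-4}}\le K\lambda^{k+1}\qquad\text{for all }t,\lambda>0.
\]
Thus $y_\lambda=\Delta u+\lambda u$ satisfies
\[
\Delta y_\lambda=\lambda y_\lambda+\kappa_nu^{\frac{n+4}{n-4}}-\lambda^2u\ge\lambda y_\lambda-K\lambda^{k+1}.
\]
We claim that $y_\lambda\le2K\lambda^k$ for every $\lambda>0$. The lemma then follows as $\lambda\to0$.

Suppose that $y_\lambda(x)>2K\lambda^k$, and let $r^2=2^{k+2}n/\lambda$. Let $x'$ be a maximum point of $y_\lambda-\frac K{2n}\lambda^{k+1}d_x^2$ on $\oB(x,r)$. Then $y_\lambda(x')>2K\lambda^k$, so $\Delta y_\lambda(x')>K\lambda^{k+1}$. By \eqref{lap}, $x'$ is not an interior point. Consequently $d(x,x')=r$ and
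\[
y_{2\lambda}(x')\ge y_\lambda(x')>\frac K{2n}\lambda^{k+1}r^2=2K(2\lambda)^k.
\]
Repeating this step, we obtain points $x_j$ such that, with $\lambda_j=2^j\lambda$,
\[
d(x_j,x_{j+1})=C(n)\lambda_j^{-1/2},\qquad \Delta u(x_j)+\lambda_ju(x_j)>2K\lambda_j^k.
\]
The sequence $x_j$ converges by completeness. So the left side of the last inequality is $O(\lambda_j)$, which contradicts $k>1$.
\end{proof}

\begin{lemma}\label{Jpos}
If $n\ge5$, $u$ is a positive solution of \eqref{eq} on $\M^n$ and $v=u^{-\frac2{n-4}}$, then $J\ge0$.
\end{lemma}

\begin{proof}
With $\beta=\frac2{n-4}$ we have $J=-\beta v^2Z_\beta$. By Lemma \ref{super}, there is a largest $a_*\in[0,\beta]$ such that $Z_{a_*}\le0$ on $\M^n$. Suppose that $a_*<\beta$, and take $a=a_*+\eta<\beta$ with $0<\eta<1$.

On the set where $Z=Z_a>0$ we have $0<Z\le\eta X$. Since $\eta\le a$ and $1+2a\le\frac n{n-4}$, the right side of \eqref{Zeq} is there at least
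\[
a\Big(\frac{2-(n-4)a}n-\frac{4\eta}{n-4}-\eta\Big)X^2=:2\theta X^2.
\]
Fix $\eta$ so small that $\theta>0$. Young's inequality and $Z\le X$ give
\[
\Delta Z\ge2\theta X^2-2|1-a|\sqrt X\,|\nabla Z|\ge\theta Z^2-\frac{(1-a)^2}\theta\frac{|\nabla Z|^2}Z
\]
on $\{Z>0\}$. By Lemma \ref{KO}, $Z_a\le0$. This contradicts the choice of $a_*$.
\end{proof}

\emph{From now until Proposition \ref{const}, $n\ge3$ and $v$ is a positive solution of \eqref{veq} on $\M^n$ with $J\ge0$.} We write $w=\sqrt v$, so that $U=w^{2-n}$.

\begin{lemma}\label{sigma}
We have $\sigma\ge0$. Consequently $P>0$, $LP\ge0$ and $\Delta U<0$ on $\M^n$, and
\begin{equation}\label{lip}
v\ge1\quad\text{and}\quad|\nabla w|\le\tfrac12\qquad\text{wherever }P\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=-U\sigma$. By \eqref{conj} and \eqref{seq}, on $\{h>0\}$ we have
\[
\Delta h\ge\frac h{v^2}\Big(\frac{n^2-4}{2n}\Big(J+\frac n2\Big)-\frac{n-2}2J\Big)
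=\frac h{v^2}\Big(\frac{n-2}nJ+\frac{n^2-4}4\Big).
\]
Since $J\ge0$, we also have $h\le\frac n2U$. Hence $v^{-2}=U^{\frac4{n-2}}\ge(2h/n)^{\frac4{n-2}}$ on this set, and $\Delta h\ge\theta(n)h^{\frac{n+2}{n-2}}$. Lemma \ref{KO} shows that $h\le0$. The other assertions follow from \eqref{Peq}, \eqref{conj} and $1+T\le vP$.
\end{proof}

\subsection{Control lemmas}
The first lemma bounds $w$ from above. The bound improves if $w$ is small on many separated balls.

\begin{lemma}\label{poles}
{\rm(i)} For each $o\in\M^n$ there is $C_0$ such that $v\le C_0(1+d_o)^2$ on $\M^n$.

{\rm(ii)} Let $N\ge2$, $\rho>0$ and $y_1,\dots,y_N\in\oB(x_0,R)$. Suppose that $d(y_i,y_j)\ge2\rho|i-j|$ for all $i,j$, and that $w\le2\rho$ on each $\oB(y_j,\rho)$. Then
\[
\max_{\oB(x_0,R)}w\le16\,N^{-\frac1{2(n-2)}}R.
\]
\end{lemma}

\begin{proof}
We prove (ii) first. Let $D=\M^n\setminus\bigcup_j\oB(y_j,\rho)$ and $\Psi=\sum_jd_{y_j}^{2-n}$. At a point where $d_{y_i}=\rho$, we have $d_{y_j}\ge|i-j|\rho$ for $j\ne i$. Thus, on $\partial D$,
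\[
\Psi\le\rho^{2-n}\Big(1+2\sum_{k=1}^{N-1}\frac1k\Big)\le4\sqrt N\rho^{2-n},\qquad U\ge(2\rho)^{2-n}.
\]
The function $U-\frac{2^{2-n}}{4\sqrt N}\Psi$ is therefore nonnegative on $\partial D$, and its lower limit at infinity is nonnegative. By \eqref{lap} and $\Delta U<0$, it has no local minimum in $D$. Hence it is nonnegative in $D$.

On $D\cap\oB(x_0,R)$ we have $\Psi\ge N(2R)^{2-n}$, and so $w^{2-n}\ge\frac{\sqrt N}4(4R)^{2-n}$. This gives the stated bound there. On the balls $\oB(y_j,\rho)$ we have $w\le2\rho\le\frac{2R}{N-1}\le\frac{4R}N$, which suffices.The same comparison with a single pole gives $U\ge(\min_{\oB(o,1)}U)\,d_o^{2-n}$ outside $\oB(o,1)$. This proves (i).
\end{proof}

The second lemma bounds the maximum of $w$ from below. Put $c_0=\frac1{16n}$.

\begin{lemma}\label{eps}
Suppose that $P\le1$ on $\oB(y,R)$ and $P(y)\ge1-\delta$, where
\[
\delta>0,\qquad 4\delta\Big(1+\frac R{w(y)}\Big)^n\le1.
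\]
Then $\max_{\oB(y,R)}w\ge c_0R$.
\end{lemma}

\begin{proof}
Let $\rho=w(y)$, and define
\[
\e=2\delta\rho^{-n},\qquad s=\Big(\frac{\rho^2}4+c_0^2d_y^2\Big)^{1/2},\qquad F=P+\e(w^n-s^n).
\]
Then $F(y)\ge1-\delta+2\delta(1-2^{-n})\ge1$. Let $x$ be a maximum point of $F$ on $\oB(y,R)$. Since $F(x)\ge1\ge P(x)$, and $w(x)\le\rho+R$ by \eqref{lip}, we have
\begin{equation}\label{atx}
w(x)\ge s(x),\qquad P(x)\ge1-\e w(x)^n\ge\tfrac12.
\end{equation}

Suppose that $x$ is an interior point. By \eqref{pow} with $\gamma=\frac n2$, the inequality $J+T\ge vP$ and \eqref{atx},
\[
Lw^n=\frac n2w^{n-4}(J+T)\ge\frac n4w^{n-2}\qquad\text{at }x.
\]
Moreover, $|\nabla s|\le c_0$ and $\Delta s^2\le2nc_0^2$, while $|\nabla\log v|\le1/w$ by \eqref{lip}. Using $s\le w$ at $x$, we get
\begin{align*}
Ls^n&=\frac n2s^{n-2}\Delta s^2+n(n-2)s^{n-2}|\nabla s|^2-n(n-2)s^{n-1}\langle\nabla\log v,\nabla s\rangle\\
&\le\big(2n(n-1)c_0^2+n(n-2)c_0\big)w^{n-2}\le\frac{3n}{16}w^{n-2}.
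\end{align*}
Together with $LP\ge0$, this gives $LF(x)>0$, which is impossible at an interior maximum. Hence $d(x,y)=R$, and $w(x)\ge s(x)\ge c_0R$ by \eqref{atx}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

Fix an integer $N=N(n)\ge2$ and a number $\delta=\delta(n)>0$ such that
\begin{equation}\label{Ndelta}
16N^{-\frac1{2(n-2)}}<\frac{c_0}2,\qquad 4\delta(1+2N)^n=1.
\end{equation}
We first remove the restriction on $R$ from Lemma \ref{eps}.

\begin{proposition}\label{growth}
If $P\le\mu$ on $\oB(x_0,R)$ and $P(x_0)\ge(1-\delta)\mu$, then
\[
\max_{\oB(x_0,R)}v\ge\frac{c_0^2}4\,\mu R^2.
\]
\end{proposition}

\begin{proof}
By \eqref{scale} we may take $\mu=1$. Let $W(r)=\max_{\oB(x_0,r)}w$. We must show that
\begin{equation}\label{ind}
W(r)\ge\frac{c_0}2r
\end{equation}
holds for $r=R$. It holds for all small $r$, because $W(r)\ge w(x_0)>0$. So it suffices to prove that, if $2r\le R$, then \eqref{ind} for $r$ implies \eqref{ind} for $2r$.

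Let $\rho=r/(2N)$. Since $LP\ge0$ and $\M^n$ is noncompact, the maximum principle provides points $y_1,\dots,y_N$ with
\[
d(x_0,y_j)=2j\rho,\qquad P(y_j)\ge P(x_0)\ge1-\delta.
\]
They lie in $\oB(x_0,r)$ and satisfy $d(y_i,y_j)\ge2\rho|i-j|$.

Suppose that $w(y_j)\le\rho$ for every $j$. Then \eqref{lip} gives $w\le2\rho$ on each ball $\oB(y_j,\rho)\subset\oB(x_0,R)$. Lemma \ref{poles}(ii) and \eqref{Ndelta} yield $W(r)<\frac{c_0}2r$, contrary to \eqref{ind}.

Hence $w(y_j)>\rho$ for some $j$. For this $j$ we have $r/w(y_j)\le2N$. By \eqref{Ndelta}, Lemma \ref{eps} applies on $\oB(y_j,r)\subset\oB(x_0,2r)$, and it gives $W(2r)\ge c_0r$.
\end{proof}

The usual point selection argument (see, for instance, \cite{PQS}) now gives the gradient estimate.

\begin{proposition}\label{grad}
Estimate \eqref{key} holds for every $x\in\M^n$ and $R>0$.
\end{proposition}

\begin{proof}
The first inequality in \eqref{key} is Lemma \ref{sigma}. Let $x_0$ maximize $(R-d_x)^2P$ on $\oB(x,R)$. Put $r=R-d(x,x_0)>0$ and $\tau=1-\sqrt{1-\delta}$. On $\oB(x_0,\tau r)$ we have $R-d_x\ge(1-\tau)r$, and therefore $P\le P(x_0)/(1-\delta)$. By Proposition \ref{growth},
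\[
\max_{\oB(x,R)}v\ge\frac{c_0^2\tau^2}4\,r^2P(x_0)\ge\frac{c_0^2\tau^2}4\,R^2P(x).\qedhere
\]
\end{proof}

\begin{proposition}\label{const}
The function $v$ tends to $+\infty$ at infinity and $P$ is a positive constant. Moreover,
\[
\sigma\equiv0,\qquad \E\equiv0,\qquad \Delta v=\frac n2P.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $P$ is bounded.} Fix $o\in\M^n$. Given $x$, take $R=1+d_o(x)$. By Lemma \ref{poles}(i), $v\le4C_0R^2$ on $\oB(x,R)$. So \eqref{key} gives $P(x)\le4C_0C(n)$. Using \eqref{scale}, we normalize $\sup P=1$. Then \eqref{lip} holds on all of $\M^n$.

\emph{Step 2: $v$ tends to infinity.} Suppose that $\{w\le\rho\}$ is unbounded for some $\rho>0$. For any integer $k\ge2$, choose points $y_1,\dots,y_k$ in this set with $d_o(y_{j+1})\ge d_o(y_j)+2\rho$. By \eqref{lip}, they satisfy the hypotheses of Lemma \ref{poles}(ii) in $\oB(o,R)$ for all large $R$. Together with \eqref{key}, this gives
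\[
P(o)\le\frac{C(n)}{R^2}\max_{\oB(o,R)}w^2\le256\,C(n)\,k^{-\frac1{n-2}}.
\]
Letting $k\to\infty$ contradicts $P(o)>0$.

\emph{Step 3: $P$ attains its supremum.} By Steps 1 and 2, for $\e>0$ the function $P-\e\log v$ has a maximum point $x_\e$. Since $v\ge1$, we have $P(x_\e)\ge P(x)-\e\log v(x)$ for every $x$. Hence $P(x_\e)\to1$ as $\e\to0$.

Take $\e\le\frac18$ so small that $P(x_\e)\ge\frac12$. At $x_\e$ we have $LP\le\e L\log v$. By \eqref{Peq} and \eqref{pow},
\[
2\e\sigma\le\frac{n-2}2\sigma P\le v^2LP\le\e\Big(\sigma+\frac n2-\frac{n-2}2T\Big).
\]
It follows that $\sigma+T\le n$, and so $v=(1+T+\sigma)/P\le2(n+1)$ at $x_\e$. By Step 2, the points $x_\e$ stay in a compact set. At any of their limit points, $P=1$.

\emph{Step 4: conclusion.} The strong maximum principle gives $P\equiv1$. Then $\sigma\equiv0$ by \eqref{Peq}, and $\E\equiv0$ by \eqref{seq}. Finally, $\sigma=0$ means that $\Delta v=\frac n2(1+T)/v=\frac n2P$.
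\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $v=u^{-\frac2{n-4}}$ solves \eqref{veq}, and $J\ge0$ by Lemma \ref{Jpos}. So Proposition \ref{const} applies. Write $P=2\lambda$. By Bochner's formula,
\[
0=\E=\Big|\nabla^2v-\frac{\Delta v}ng\Big|^2+\Ric(\nabla v,\nabla v),
\]
and hence $\nabla^2v=\lambda g$. A complete manifold that carries a function with Hessian $\lambda g$, where $\lambda>0$ is a constant, is isometric to $\R^n$ (Tashiro \cite{Ta}). At the minimum point $x_0$ of $v$ we have $2\lambda=P=1/v(x_0)$. Therefore
\[
v=\frac{1+\lambda^2|x-x_0|^2}{2\lambda},
\]
which is \eqref{bubble}.
\end{proof}

\section{Generalizations}\label{s5}

\subsection{A generalization under Bakry--\'Emery curvature}
Let $V$ be a smooth vector field, not necessarily a gradient, and let $m>n$ be a real number. Put
\[
\Delta_V=\Delta+\langle V,\nabla\,\cdot\,\rangle,\qquad
\Ric_V^m=\Ric-\frac12\mathcal L_Vg-\frac{V^\flat\otimes V^\flat}{m-n}.
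\]
Suppose that $\M^n$ is complete and $\Ric_V^m\ge0$. The $\Gamma_2$ operator of $\Delta_V$ then satisfies
\begin{equation}\label{BE}
\Gamma_2(f)=|\nabla^2f|^2+\Big(\Ric-\frac12\mathcal L_Vg\Big)(\nabla f,\nabla f)\ge\frac1m(\Delta_Vf)^2.
\end{equation}
Moreover, $\Delta_Vd_x\le(m-1)/d_x$ by the comparison theorem of Bakry--Qian \cite{BQ}.

\begin{theorem}\label{weighted}
Let $(\M^n,g)$ be complete, with $\Ric_V^m\ge0$ for some $m>n$. If $p>1$ and $(m-4)p\le m+4$, then $\Delta_V^2u=u^p$ has no positive solution on $\M^n$.
\end{theorem}

\begin{proof}
The tensor $\Ric_V^m$ is nondecreasing in $m$. So we may increase $m$ to $\frac{4(p+1)}{p-1}>4$, and then $p=\frac{m+4}{m-4}$. Suppose that a positive solution exists. A constant multiple $u$ of it satisfies $\Delta_V^2u=\kappa_mu^p$.

The arguments from Section \ref{s2} through Proposition \ref{const} use only the chain and product rules, completeness, the maximum principle, \eqref{boch} and \eqref{lap}. They do not use integration by parts, nor that $n$ is an integer, and Lemmas \ref{super} and \ref{Jpos} need only $n>4$. They therefore hold with $(\Delta_V,m)$ in place of $(\Delta,n)$; in \eqref{scale}, $V$ is replaced by $\mu^{-2}V$.

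Thus $v=u^{-\frac2{m-4}}$ tends to infinity, $\Delta_Vv$ is a positive constant, and $\Gamma_2(v)=\frac1m(\Delta_Vv)^2$. At a minimum point of $v$ we have $\nabla v=0$, so \eqref{BE} gives
\[
\Gamma_2(v)=|\nabla^2v|^2\ge\frac1n(\Delta v)^2=\frac1n(\Delta_Vv)^2>\frac1m(\Delta_Vv)^2.
\]
This is a contradiction.
\end{proof}

The case $V=0$ recovers the subcritical theorem of \cite{MWW}. Combined with Theorem \ref{main}, it proves Corollary \ref{cor}.

\subsection{Dimensions three and four}
In these dimensions we obtain rigidity under a sign condition.

\begin{theorem}\label{low}
Let $(\M^n,g)$ be complete with $\Ric\ge0$, and let $u\in C^4(\M^n)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $n=4$, $\Delta^2u=6e^{4u}$ and $\Delta e^u\le0$;
\item[(ii)] $n=3$, $u>0$, $\Delta^2u=-\frac{15}{16}u^{-7}$ and $\Delta u^{-1}\le0$.
\end{enumerate}
Then $\M^n$ is isometric to $\R^n$. The function $v=e^{-u}$ in case {\rm(i)}, or $v=u^2$ in case {\rm(ii)}, equals $(1+\lambda^2|x-x_0|^2)/(2\lambda)$ for some $\lambda>0$ and $x_0\in\R^n$.
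\end{theorem}

\begin{proof}
In case (i), $-\Delta u=v^{-2}(J+T)$ and $U=e^u$. In case (ii), $\Delta u=\frac12v^{-3/2}(J+T)$ and $U=u^{-1}$. In both cases $v$ solves \eqref{veq}, and $\Delta U\le0$ means that $J\ge0$. Now apply Proposition \ref{const} and conclude as in the proof of Theorem \ref{main}.
\end{proof}

\subsection{Examples and sharpness of the hypotheses}
The sign conditions in Theorem \ref{low} cannot be omitted, since both equations have entire solutions on Euclidean space other than those listed \cite{CC,MR}. For $n\ge5$ and every $p>\frac{n+4}{n-4}$, the equation $\Delta^2u=u^p$ has positive radial solutions on $\R^n$ \cite{GG}. The last example shows that completeness is also needed.

\begin{example}
Let $(\Sigma^{n-1},h)$ be a closed manifold with $\Ric_h\ge(n-2)h$, where $n\ge5$. The cone $((0,\infty)\times\Sigma,\,dr^2+r^2h)$ has nonnegative Ricci curvature and in general is not flat. Its Laplacian acts on functions of $r$ as in $\R^n$, so $\big(\frac2{1+r^2}\big)^{\frac{n-4}2}$ solves \eqref{eq} on it.

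Similarly, let $m>\max\{n,4\}$. On the half-space $\{x_n>0\}$, the field $V=(m-n)x_n^{-1}e_n$ has $\Ric_V^m=0$. The function $u=\big(\frac2{1+|x|^2}\big)^{\frac{m-4}2}$ solves $\Delta_V^2u=\kappa_mu^{\frac{m+4}{m-4}}$ there.
\end{example}

\begin{thebibliography}{99}

\bibitem{BQ} D. Bakry and Z. Qian, \emph{Volume comparison theorems without Jacobi fields}, in: Current Trends in Potential Theory, Theta, Bucharest, 2005, 115--122.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CM} G. Catino and D. D. Monticelli, \emph{Semilinear elliptic equations on manifolds with nonnegative Ricci curvature}, J. Eur. Math. Soc.

\bibitem{CC} S.-Y. A. Chang and W. Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dynam. Systems 7 (2001), 275--281.

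\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CFP} G. Ciraolo, A. Farina and C. C. Polvara, \emph{Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a $P$-function approach}, preprint, 2024.

\bibitem{FWX} M. Fazly, J. Wei and X. Xu, \emph{A pointwise inequality for the fourth-order Lane--Emden equation}, Anal. PDE 8 (2015), 1541--1563.

\bibitem{FMM} M. Fogagnolo, A. Malchiodi and L. Mazzieri, \emph{A note on the critical Laplace equation and Ricci curvature}, J. Geom. Anal. 33 (2023).

\bibitem{GG} F. Gazzola and H.-Ch. Grunau, \emph{Radial entire solutions for supercritical biharmonic equations}, Math. Ann. 334 (2006), 905--936.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

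\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

\bibitem{HSW} J. He, L. Sun and Y. Wang, \emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{LWZ} H. Li, T. Wu and X. Zhou, \emph{Classification of solutions to a critical fourth-order equation on complete non-compact manifolds}, arXiv:2609.07657.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Lu} Z. Lu, \emph{Logarithmic gradient estimates and universal bounds for semilinear elliptic equations revisited}, arXiv preprint, 2023.

\bibitem{MWW} X.-N. Ma, T. Wu and W. Wu, \emph{Liouville theorem of the subcritical biharmonic equation on complete manifolds}, preprint, 2025.

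\bibitem{MR} P. J. McKenna and W. Reichel, \emph{Radial solutions of singular nonlinear biharmonic equations and applications to conformal geometry}, Electron. J. Differential Equations 2003, No. 37.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965), 251--275.

\bibitem{WX} J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.

\bibitem{Zh} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}

\end{document}
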